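\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Problem}
\newtheorem*{conjecture}{Conjecture}

\title{Higher geodecity and the Euclidean $k$-Steiner ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a network connects any $k$ points of a finite set $A\subseteq X$ as cheaply as the ambient space $X$ does. How well must it connect all of $A$? The answer is given by the \emph{$k$-Steiner ratio} $\rho_k(X)$. Borchers and Du showed that $1-\rho_k$ has order $1/\log k$ for general graphs, while in the rectilinear plane it has order $1/k$.

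We determine the order in every Euclidean space. It is $1/\log^2k$ in the plane and $1/\log k$ in all higher dimensions. Thus a $(1+\eps)$-approximation of a shortest network requires full components with $2^{\Theta(1/\sqrt\eps)}$ terminals in the plane, and with $2^{\Theta(1/\eps)}$ terminals in space.

We also prove that the rectilinear plane is a unique exception: every other normed space of dimension at least two satisfies $1-\rho_k=\Omega(1/\log^2k)$.
\end{abstract}

\section{Introduction}

Let $X$ be a connected graph with positive edge lengths, or a real normed space. The \emph{Steiner distance} $\sd_X(A)$ of a finite set $A$ of vertices or points is the infimum of the lengths of the connected networks in $X$ that contain $A$. Wei\ss auer~\cite{W} calls a subgraph $H\subseteq G$ \emph{$k$-geodesic} if $\sd_H$ and $\sd_G$ agree on all sets of at most $k$ vertices of $H$. He proved that 2-geodesic trees and 6-geodesic cycles preserve all Steiner distances, and asked for a general understanding of when small sets control large ones. Here we study the quantitative form of this question: how large can the error be at level $k$?

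Define
\[
\sd^k_X(A):=\min_{\mathcal B}\sum_{B\in\mathcal B}\sd_X(B),
\]
where $\mathcal B$ ranges over the connected hypergraphs on $A$ whose edges have size at most $k$. If $H$ is $k$-geodesic in $G$, then $\sd_H(A)\le\sd_G^k(A)$ for all $A\subseteq V(H)$. Nothing better can be said in general. Indeed, given $G$ and $A$, take a separate copy of a shortest tree for each $B\subseteq A$ with $|B|\le k$, and glue these copies along $A$. The resulting graph $H$ has $\sd_H(A)=\sd_G^k(A)$, and it is $k$-geodesic in $G\cup H$ by \cite[Lemma~3.1]{W}. The error at level $k$ is therefore measured by
\[
\rho_k(X):=\inf_{|A|\ge2}\frac{\sd_X(A)}{\sd^k_X(A)} .
\]

This number is known as the \emph{$k$-Steiner ratio}. For $k=2$ it is the Steiner ratio of Gilbert and Pollak~\cite{GP}. For larger $k$ it underlies many approximation algorithms for Steiner trees \cite{Z,BR,BGRS}. With the Euclidean plane in mind, Du, Zhang and Feng~\cite{DZF} proved in 1991 that every metric space satisfies
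\begin{equation}\label{general}
1-\rho_k(X)\le\frac1{1+\lfloor\log_2k\rfloor}.
\end{equation}
Borchers and Du~\cite{BD} determined the worst case over all graphs, which attains (\ref{general}) whenever $k$ is a power of two. The rectilinear plane behaves very differently. Its Steiner trees have a simple structure~\cite{H}, and Borchers, Du, Gao and Wan~\cite{BDGW} showed that $1-\rho_k(\ell_1^2)=1/(2k)$ for $k\ge4$.

To our knowledge, it has remained open where the Euclidean spaces $\EE^d$ lie between these two rates. Our first result shows that the plane follows neither.

\begin{theorem}\label{plane}
There are constants $c,C>0$ such that for every $k\ge2$
\[
\frac c{\log^2k}\le1-\rho_k(\EE^2)\le\frac C{\log^2k}.
\]
\end{theorem}

The improvement over (\ref{general}) disappears in the next dimension.

\begin{theorem}\label{space}
There are constants $c,C>0$ such that for every $d\ge3$ and $k\ge2$
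\[
\frac c{\log k}\le1-\rho_k(\EE^d)\le\frac C{\log k}.
\]
\end{theorem}

It is then natural to ask which norms share the fast convergence of the rectilinear plane. There are none.

\begin{theorem}\label{norms}
Let $X$ be a normed space of dimension at least two that is not isometric to $\ell_1^2$. Then $1-\rho_k(X)\ge c/\log^2k$ for some $c=c(X)>0$ and all $k\ge2$. If moreover the unit ball of $X$ is a polytope, then $1-\rho_k(X)=\Theta(1/\log k)$.
\end{theorem}

The second statement covers the hexagonal and octilinear planes, as well as $\ell_1^d$ and $\ell_\infty^d$ for $d\ge3$.

Sections~\ref{prelim} and~\ref{toolbox} fix our notation and collect three tools. The upper bound of Theorem~\ref{plane} is proved in Section~\ref{upper}. In Section~\ref{template} we build a tree that every almost shortest network has to follow, and in Section~\ref{iteration} we iterate it to obtain the lower bounds of Theorems~\ref{plane} and~\ref{space}. Section~\ref{theory} contains the proof of Theorem~\ref{norms} and some open problems.

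\section{Preliminaries}\label{prelim}

A \emph{network} $N$ in a normed space $X$ is a finite graph with a map to $X$ that is linear on every edge. The map need not be injective. Paths, components and disjointness always refer to the abstract graph, whose edges we subdivide freely. For $U\subseteq X$ we write $N\cap U$ for the preimage of $U$, and $\ell(\cdot)$ denotes length. A network \emph{contains} a finite set $A$ if every point of $A$ is the image of a designated vertex, its \emph{terminal}. We drop the index from $\sd_X$.

If $\nu(\tau)$ is the number of points of $N$ at distance $\tau$ from a fixed point $c$, then
\begin{equation}\label{coarea}
\ell\bigl(N\cap\{x:\tau_1<\|x-c\|<\tau_2\}\bigr)\ge\int_{\tau_1}^{\tau_2}\nu(\tau)\,d\tau .
\end{equation}
In a fixed space of dimension at most three, any $\nu$ points in a ball of radius $\delta$ have a spanning tree of length $O(\delta\nu^{2/3})$; see~\cite{F}.

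A \emph{frame of order $q\in\{1,2\}$} in $X$ consists of pairwise non-parallel unit vectors $u_1,u_2,u_3$ spanning a plane, and functionals $f_1,f_2,f_3$ of norm one, such that $f_1+f_2+f_3=0$, $f_i(u_i)=1$ and, for some $c>0$,
\begin{equation}\label{order}
\|x\|-f_i(x)\ge c\dist(x,\RR u_i)^q\qquad\text{whenever }\|x\|\le1 .
\end{equation}
In a Euclidean space, three unit vectors at angles of $120^\circ$ form a frame of order two, with $f_i=\langle u_i,\cdot\rangle$.

A tree is \emph{framed} if it has the following form. It is rooted at a leaf, and its edges are directed away from the root. Every vertex that is not a leaf has degree three and is called a \emph{branch vertex}. Every edge has one of the directions $\pm u_i$, and if the edge entering a branch vertex has direction $\pm u_i$, then the two leaving it have directions $\mp u_j,\mp u_l$, where $\{i,j,l\}=\{1,2,3\}$. To an edge $e$ of direction $\pm u_i$ we assign the functional $f_e:=\pm f_i$. The leaves other than the root are the \emph{tips}.

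A shortest tree for a finite subset of $\EE^2$ splits at its terminals into \emph{full components}. Each of these is a shortest tree for its own leaves, and at each of its other vertices three edges meet at angles of $120^\circ$~\cite{GP}. So each is framed by some Euclidean frame.

\section{The toolbox}\label{toolbox}

A \emph{copy} of a framed tree $T$ is obtained by moving each vertex $v$ by a vector $\xi_v$ and replacing each edge $e$ by a path $P_e$, possibly trivial. If $P_e$ runs from $x$ to $y$, its \emph{waste} is $\ell(P_e)-f_e(y-x)\ge0$. Our first tool is a form of Maxwell's formula, see~\cite{GP}.

\begin{lemma}\label{maxwell}
Let $T'$ be a copy of a framed tree $T$ with root $r$. For a leaf $z$, let $f_z$ be the functional of its edge. Then the total waste of $T'$ is
\[
\ell(T')-\ell(T)+f_r(\xi_r)-\sum_{z\text{ tip}}f_z(\xi_z).
\]
\end{lemma}

\begin{proof}
The total waste is $\ell(T')-\ell(T)-\sum_{e=vw}f_e(\xi_w-\xi_v)$. At a branch vertex the incoming functional is the sum of the outgoing ones, so only the leaves contribute to the sum.
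\end{proof}

The second tool says that in an almost shortest plane tree, short edges lie close to terminals. Its proof is the standard monotonicity argument for minimal networks; see~\cite{CPT} for related regularity results.

\begin{lemma}\label{cramped}
There are constants $c_0,C>0$ with the following property. Let $N$ be a tree in $\EE^2$ whose leaves are the terminals of a set $A$ and whose other vertices have degree three. Put $d(x):=\dist(x,A)$, and call a vertex $v$ \emph{cramped} if it has an incident edge shorter than $c_0d(v)$. Then
\[
\sum_{v\text{ cramped}}d(v)\le C\bigl(\ell(N)-\sd(A)\bigr).
\]
\end{lemma}

\begin{proof}
Let $v$ be cramped and $d:=d(v)$. For $\tau\le d/2$ let $m(\tau)$ be the length of $N$ in the open disc of radius $\tau$ about $v$, and let $Y(\tau)$ be the set in which $N$ meets its boundary. Note that $\sd(Y(\tau))\le2\pi\tau$. Put
\[
G_v:=\sup_{\tau\le d/2}\bigl(m(\tau)-\sd(Y(\tau))\bigr).
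\]

\textit{Claim 1:} If $c_0$ is small enough, then $G_v>c_0d$.

Both ends of the short edge at $v$ have degree three, so $\nu(\tau)\ge4$ for $c_0d<\tau\le d/2$. Join these $\nu(\tau)$ points to the centre. Two of the radii make an angle of at most $90^\circ$ and can be replaced by a tree of length at most $2\tau\cos15^\circ$. Hence $\sd(Y(\tau))\le\tau(\nu(\tau)-1/20)$.

Suppose that $G_v\le c_0d$. By (\ref{coarea}), the function $(m(\tau)-c_0d)/\tau$ then grows at rate at least $1/(20\tau)$ on $[c_0d,d/2]$. But its values lie in $[-1,2\pi]$, which is impossible for small $c_0$.

\textit{Claim 2:} If $n_v$ vertices lie within distance $d/8$ of $v$, then $n_vd=O(G_v)$.

Root $N$ at a leaf and label the two edges leaving each branch vertex left and right. From each branch vertex, go left once and then always right until a leaf is reached. These paths are edge-disjoint, as in~\cite{DZF,BD}. So $m(d/2)\ge3n_vd/8$ and $G_v\ge(3n_v/8-\pi)d$. Together with Claim~1, this proves Claim~2.

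Now choose a maximal set $V$ of cramped vertices for which the discs of radius $d(v)/20$ are disjoint. Every cramped vertex lies within $d(v)/8$ of some $v\in V$, so by Claim~2 the sum in the lemma is $O(\sum_{v\in V}G_v)$. If two of the larger discs, of radius $d(v)/2$, meet, then their radii differ by a factor of at most three. By comparing areas, each meets boundedly many others, so they fall into boundedly many families of disjoint discs. Within one family all the replacements defining $G_v$ can be made at once, and the result still connects $A$. Each family therefore contributes at most $\ell(N)-\sd(A)$.
\end{proof}

\begin{lemma}\label{quotient}
If $Y$ is a quotient of the normed space $X$, then $\rho_k(X)\le\rho_k(Y)$.
\end{lemma}

\begin{proof}
A tree containing $A\subseteq Y$ can be lifted to $X$ edge by edge, with an arbitrarily small increase in length. The lifted terminal set $\tilde A$ satisfies $\sd^k(\tilde A)\ge\sd^k(A)$, since the quotient map does not increase lengths.
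\end{proof}

Both halves of Theorem~\ref{plane} come from the same phenomenon. The proof of (\ref{general}) cuts a Steiner tree once in every $J\approx\log k$ levels and joins the cut points to terminals, at a relative cost of $1/J$. In the plane, however, a path of the tree can be pushed sideways without changing the direction of any edge: its vertices slide along the edges that branch off. Similar moves are used for fixed-orientation metrics~\cite{H,BTWZ}. If the push is built up gradually over $J$ levels, then edges turn by angles of about $1/J$, at a relative cost of only $1/J^2$. We will show that such pushes bring the tree close enough to its terminals to be cut there, and that for some trees there is no cheaper way. In space, a twist between consecutive levels stops the push from propagating.

\section{Cutting Steiner trees in the plane}\label{upper}

Let $T$ be a full component of a shortest tree in $\EE^2$, with leaf set $A$ and length $L=\sd(A)$. Root it at a leaf and let $\theta_e$ be the unit direction of the edge $e$. Of the two edges leaving a branch vertex, the one that turns by $+60^\circ$ is \emph{left} and the other is \emph{right}. The edge at the root counts as right.

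The \emph{depth} of a branch vertex is the number of branch vertices before it on its path from the root. Let $J$ be a sufficiently large integer. A \emph{track} is a directed path $v_0\ldots v_{J-1}$ of branch vertices such that $J$ divides the depth of $v_0$. A set $Z$ of edges \emph{blocks} a track if some vertex of the track is incident with an edge of $Z$.

A \emph{drawing} $x$ of $T$ places the branch vertices anywhere in the plane and keeps the leaves fixed. We write $x_e$ for the vector of the edge $e$ and $\ell(x):=\sum_e|x_e|$. All implicit constants in this section are absolute.

\begin{theorem}\label{deform}
There are a drawing $x$ and a set $Z$ of edges blocking every track such that
\[
\ell(x)-L+\sum_{e\in Z}|x_e|=O(L/J^2).
\]
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{plane}]
It suffices to treat each full component separately, and by (\ref{general}) we may assume that $k$ is large. Apply Theorem~\ref{deform} with $J:=\lfloor\log_4k\rfloor$, and let $U$ be the set of branch vertices incident with $Z$. In the drawing $x$, each $v\in U$ is either cramped or has $d(v)\le|x_e|/c_0$ for an incident edge $e\in Z$. So Lemma~\ref{cramped} gives $\sum_{v\in U}d(v)=O(L/J^2)$.

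Split the tree at every $v\in U$, and join each of the three copies of $v$ to one and the same terminal nearest to $v$. Every directed path of $2J$ branch vertices contains a track, so each piece has at most $4^J\le k$ leaves. The terminal sets of the pieces form a connected hypergraph on $A$. Hence
\[
\sd^k(A)\le\ell(x)+3\sum_{v\in U}d(v)=L+O(L/J^2).\qedhere
\]
\end{proof}

We now prove Theorem~\ref{deform}. Let $t$ be an edge of a track. If $t$ is right, its \emph{partner} $\sigma(t)$ is the left edge leaving the same vertex. If $t$ and the edge of $T$ preceding it are both left, then $\sigma(t)$ is that preceding edge. In these two cases $t$ is \emph{active}; otherwise it has no partner. Thus $\sigma(t)$ is always a left edge at the initial vertex of $t$. Each edge is the partner of at most two edges, and of two consecutive edges of a track at least one is active.

For the edge $t=v_{j-1}v_j$ of a track, where $1\le j<J$, put
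\[
\varphi_t:=\varphi_j:=\bigl(\min\{j,J-j\}/J\bigr)^2 .
\]
A \emph{state} is a triple $(x,Z,S)$ consisting of a drawing, a set of edges and a set of active edges, such that every track is blocked by $Z$ or contains an edge of $S$. Let $\eps>0$ be a small absolute constant. For $\lambda\ge0$, the \emph{energy} of a state is
\[
E_\lambda:=\sum_{e\notin Z}\bigl(|x_e|-\langle x_e,\theta_e\rangle\bigr)+\eps\sum_{e\in Z}|x_e|+\lambda F,
\qquad F:=\sum_{t\in S}\frac{|x_{\sigma(t)}|}{\varphi_t}.
\]
By Lemma~\ref{maxwell} we have $\sum_e\langle x_e,\theta_e\rangle=L$ for every drawing, and so
\begin{equation}\label{coercive}
\ell(x)-L+\sum_{e\in Z}|x_e|\le3E_\lambda/\eps .
\end{equation}
In particular, the energy attains a minimum $g(\lambda)$.

Take the original drawing, $Z=\emptyset$, and for $S$ all active edges with index $j$ or $j+1$. Averaging over $J/4\le j\le3J/4-1$, where $\varphi\ge1/16$, we obtain
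\begin{equation}\label{start}
g(0)=0\qquad\text{and}\qquad g(\lambda)=O(\lambda L/J).
\end{equation}
Our aim is to show that $g$ essentially stops growing once $\lambda$ has order $1/J$.

Fix $\lambda\ge1/J$. Among the states of minimum energy choose one with $|Z|$ maximum and, subject to this, $|S|$ minimum. Call a branch vertex \emph{free} if it is incident with no edge of $Z$, and a track \emph{free} if all its vertices are. For $e\notin Z$ we have
\begin{equation}\label{aligned}
|x_e|-\langle x_e,\theta_e\rangle<\eps|x_e|,
\end{equation}
for otherwise we could add $e$ to $Z$. So $x_e\ne0$, and $d_e:=x_e/|x_e|$ is close to $\theta_e$. Let $n_e$ be $d_e$ rotated by $+90^\circ$. For $t\in S$ we have
\begin{equation}\label{light}
\sigma(t)\notin Z\qquad\text{and}\qquad\lambda/\varphi_t<\eps,
\end{equation}
for otherwise we could delete $t$ from $S$ and put $\sigma(t)$ into $Z$.

Give each edge $e$ the weight $w_e:=1+\sum\lambda/\varphi_t$, where the sum is over all $t\in S$ with $\sigma(t)=e$. Then $1\le w_e\le1+2\eps$. At a free vertex with incoming edge $e$, left edge $l$ and right edge $r$, the gradient of the energy vanishes. As $\theta_e=\theta_l+\theta_r$, this means that
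\begin{equation}\label{balance}
w_ed_e=w_ld_l+w_rd_r .
\end{equation}

\begin{lemma}\label{flow}
There are weights $\mu_\pi\ge0$ on the free tracks, with sum $F$, such that the total weights $\mu(t)$ and $\mu(v)$ of the tracks through an active edge $t$ and a vertex $v$ satisfy
\[
\varphi_t\,\mu(t)\le|x_{\sigma(t)}|\qquad\text{and}\qquad\lambda\,\mu(v)\le\eps\min_{e\ni v}|x_e| .
\]
The first inequality is an equality for every $t\in S$.
\end{lemma}

\begin{proof}
Read the inequalities as capacities in the union of the free tracks, with the first vertices of tracks as sources and the last vertices as sinks. The set $S$ is a cut of capacity $F$. Any cut, consisting of a set $S'$ of active edges and a set $U$ of vertices, gives a state: replace $S$ by $S'$, and add to $Z$ a shortest edge at each vertex of $U$. If its capacity were less than $F$, this state would have smaller energy. So $S$ is a minimum cut, and the max-flow min-cut theorem applies.
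\end{proof}

The next lemma describes the sideways push along one track. For a displacement $\xi$ of the vertices and an edge $e=vw\notin Z$, we write
\[
\xi_w-\xi_v=a_ed_e+b_en_e .
\]

\begin{lemma}\label{push}
For every free track $\pi$ there is a displacement of its vertices with the following properties. Let $e$ be an edge incident with a vertex of $\pi$, and let $\sum'$ range over the edges $t$ of $\pi$ with $\sigma(t)=e$.
\begin{enumerate}
\item[(i)] If $e$ is left, then $a_e=-\frac2{\sqrt3}\sum'\varphi_t+O(\lambda)$. If $e$ is right, then $a_e\ge-O(\lambda)$.
\item[(ii)] $|b_e|\le O(1/J)\sum'\sqrt{\varphi_t}$.
\end{enumerate}
The implicit constants do not depend on $\eps$.
\end{lemma}

\begin{proof}
For an edge $e$ at a free vertex $v$, call $o_e:=w_e\langle\xi_v,n_e\rangle$ the \emph{offset} of $e$ at $v$. By (\ref{balance}), the three offsets at $v$ satisfy $o_e=o_l+o_r$. Any two of them may be prescribed, and they determine $\xi_v$.

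Let $t_j=v_{j-1}v_j$ be the edges of $\pi$, and let $t_0$ be the edge entering $v_0$. Put $\psi_0:=0$ and, for $1\le j<J$,
\[
\psi_j:=\begin{cases}
\varphi_j&\text{if $t_j$ is active and $j\le J-3$,}\\
0&\text{if $t_j$ is active and $j\ge J-2$,}\\
\psi_{j-1}&\text{if $t_j$ is not active.}
\end{cases}
\]
Since no two consecutive edges are inactive, $\psi_{J-1}=0$, and both $\psi_j-\varphi_j$ and $\psi_j-\psi_{j-1}$ are $O(\sqrt{\varphi_j}/J)$. At $v_{j-1}$ give $t_j$ the offset $\psi_j$. At the same vertex, give $t_{j-1}$ the offset $\psi_j$ if $t_j$ is left, and $\psi_{j-1}$ if $t_j$ is right. The third edge then has offset $0$ or $\psi_{j-1}-\psi_j$, respectively. Keep $v_{J-1}$ fixed.

The offsets at the two ends of an edge now agree, unless the edge is $\sigma(t_j)$ for some $j$, in which case they differ by $|\psi_j-\psi_{j-1}|$. This proves (ii).

If the three weights at a vertex $v$ are $1$, then its angles are $120^\circ$, and a direct calculation gives
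\begin{equation}\label{slide}
\langle\xi_v,d_e\rangle=\frac{o_r-o_l}{\sqrt3},\qquad
\langle\xi_v,d_l\rangle=\frac{o_l+2o_r}{\sqrt3},\qquad
\langle\xi_v,d_r\rangle=-\frac{o_r+2o_l}{\sqrt3}.
\end{equation}
Here (\ref{aligned}) ensures that $l$ still turns left. In general, the weights at $v_{j-1}$ are $1+O(\lambda/\varphi_j)$. By (\ref{balance}) the angles there differ from $120^\circ$ by $O(\lambda/\varphi_j)$, while the offsets are $O(\varphi_j)$. So (\ref{slide}) holds up to $O(\lambda)$.

Apply this at both ends of a left edge $e=vw$. The offsets of $e$ itself cancel up to $O(1/J)\le O(\lambda)$. What remains is $a_e=-\frac2{\sqrt3}(o+o')+O(\lambda)$, where $o$ is the offset of the right edge leaving $v$ and $o'$ that of the left edge leaving $w$; at a vertex that does not move, all offsets are zero. If they lie on $\pi$, these two edges are exactly the ones with partner $e$. Up to $O(1/J)$, an edge $t$ has offset $\varphi_t$ if it lies on $\pi$ and $0$ otherwise. This gives (i) for left edges. For right edges the same calculation applies, with left and right exchanged and the sign reversed.
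\end{proof}

\begin{lemma}\label{progress}
There is a drawing $x'$ such that the state $(x',Z,S)$ has energy $E'_\lambda\le g(\lambda)+O(F/J)$ and satisfies $F'\le\frac78F$.
\end{lemma}

\begin{proof}
Let $\xi$ be the sum of the displacements of Lemma~\ref{push}, weighted as in Lemma~\ref{flow}, and put $x':=x+\xi/6$. The edges of $Z$ do not move. For $e=vw\notin Z$, the error terms in (i) add up to
\[
O(\lambda)\bigl(\mu(v)+\mu(w)\bigr)=O(\eps)|x_e|.
\]
The sum of $\varphi_t\mu(t)$ over all $t$ with partner $e$ is at most $2|x_e|$, and it is at least $|x_e|$ if $e\in\sigma(S)$. For small $\eps$ it follows that $a_e\ge-3|x_e|$ for all $e\notin Z$, and that $a_e\le-|x_e|$ for $e\in\sigma(S)$. The first of these bounds gives
\begin{equation}\label{taylor}
|x'_e|\le|x_e|+a_e/6+b_e^2/|x_e| .
\end{equation}
By (ii) and Lemma~\ref{flow},
\begin{equation}\label{second}
\frac{b_e^2}{|x_e|}\le O(J^{-2})\sum_{\sigma(t)=e}\frac{\varphi_t\,\mu(t)^2}{|x_e|}\le O(J^{-2})\sum_{\sigma(t)=e}\mu(t).
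\end{equation}
A track has fewer than $J$ edges, so the sum of (\ref{second}) over all $e$ is $O(F/J)$. When we insert (\ref{taylor}) into the energy, the terms linear in $\xi$ cancel by (\ref{balance}). This proves the first assertion.

Finally, let $e=\sigma(t)$ with $t\in S$. Then $\varphi_t>1/J$ by (\ref{light}), and any other edge with partner $e$ has $\varphi\ge\varphi_t/4$. By Lemma~\ref{flow}, the right-hand side of (\ref{second}) is therefore $O(|x_e|/J)$. As $J$ is large, (\ref{taylor}) yields $|x'_e|\le\frac78|x_e|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deform}]
Let $\Delta:=C/J$ for a large absolute constant $C$, and let $\lambda\ge\Delta$. The state of Lemma~\ref{progress} shows that
\[
g(\lambda+\Delta)\le g(\lambda)+O(F/J)+\tfrac78\Delta F\le g(\lambda)+\tfrac{15}{16}\Delta F,
\]
while the state $(x,Z,S)$ shows that $g(\lambda-\Delta)\le g(\lambda)-\Delta F$. Hence
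\[
g(\lambda+\Delta)-g(\lambda)\le\tfrac{15}{16}\bigl(g(\lambda)-g(\lambda-\Delta)\bigr).
\]
With (\ref{start}) it follows that $g(i\Delta)\le16g(\Delta)=O(L/J^2)$ for every positive integer $i$. Once $i\Delta\ge\eps$, we have $S=\emptyset$ by (\ref{light}), so $Z$ blocks every track. The theorem now follows from (\ref{coercive}).
\end{proof}

\section{A stable template}\label{template}

All our lower bounds follow from the next theorem.

\begin{theorem}\label{lower}
If a normed plane $X$ has a frame of order $q$, then $1-\rho_k(X)=\Omega(1/\log^qk)$. Moreover, $1-\rho_k(\EE^3)=\Omega(1/\log k)$.
\end{theorem}

Its proof occupies this section and the next. Let $X$ be such a plane, or let $X=\EE^3$ with a Euclidean frame and $q=2$. Let $\Pi$ be the plane spanned by the frame.

We shall construct a framed tree, the \emph{template}, and attach to $m$ of its tips replicas of it scaled by $1/m$, so that every generation has the same total length. To leave room for them, the template must be long and tightly folded. We force short networks to follow it by lining it with terminals, an idea that also appears in the stabilization theorem of Ivanov and Tuzhilin~\cite{IT}. Steiner trees with infinitely many generations of rapidly decreasing length were constructed in~\cite{PST}.

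The two numbers $f_j(u_i)$ with $j\ne i$ have sum $-1$, and by (\ref{order}) neither equals $-1$. So there is a $\kappa>0$ with
\[
-1+\kappa\le f_j(u_i)\le-\kappa\qquad(i\ne j).
\]
Put $p:=\kappa/10$, $R:=4/\kappa$ and $\ell_0:=4R+4$. For $u=\pm u_i$ write $(u,u',u''):=\pm(u_i,u_{i+1},u_{i+2})$, with indices modulo three, and let $f,f',f''$ be the corresponding functionals. Put $\bar u:=2Ru-u'$. Note that $f_j(\bar u_i)<0$ for $j\ne i$.

A \emph{jog} of type $u$ consists of a path
\[
a,\quad a+Ru,\quad a+Ru-u',\quad a+\bar u
\]
and two pendant edges, its \emph{teeth}, with vectors $-pu''$ at the first bend and $pu''$ at the second. A \emph{block} consists of two consecutive jogs of the same type, except that its last tooth has length $2p$. The tip $c$ of this tooth is the \emph{bud} of the block. Jogs and blocks are framed trees.

The \emph{axis} of the jog is the line $a+\RR\bar u$. Its \emph{region} is the set of points $x$ with $f(a)\le f(x)<f(a+\bar u)$ that lie within distance $W$ of the axis, where $W\ge R$ will be chosen below. The region $Q_B$ of a block $B$ is the union of the regions of its two jogs. A path \emph{crosses} a region if it runs through it from its first face to its last, meeting these faces only at its ends. A point of a region is \emph{remote} if its distance from the axis exceeds $\ell_0+3$.

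Let $0<\omega\le p$. Consider a tree $N$ that contains the tips of the four teeth of $B$, except that the bud $c$ is replaced by a point $c'$ with $\|c'-c\|\le\omega$. Its \emph{surplus} in $B$ is
\[
s_B:=\ell(N\cap Q_B)-\ell(B)-f''(c'-c)\ \ge\ \ell(N\cap Q_B)-\ell_0 .
\]
Let $\Phi_B$ be the length of the remote part of $N\cap Q_B$. Call the bud \emph{crowded} if $\|c'-c\|\le\omega/10$ and the length of $N$ within distance $\omega$ of $c$ is at least $3\omega/2$. Let $\Lambda_B$ be this length if the bud is crowded, and $0$ otherwise.

\begin{lemma}\label{block}
There are $\omega\in(0,p]$ and $\beta\in(0,1]$, independent of $W$, such that the following holds whenever a path $\Gamma\subseteq N$ crosses $Q_B$. We have $s_B\ge\beta(\Phi_B+\Lambda_B)$. If $s_B<\omega/10$, then the paths from the four tips to $\Gamma$ lie in the interior of $Q_B$ and form, together with $\Gamma$, a copy of $B$.
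\end{lemma}

\begin{proof}
Consider one of the jogs. Let $z^-,z^+$ be the tips of its first and second tooth, with $c'$ in place of $c$, and let $\Gamma'\subseteq\Gamma$ cross its region. Call the jog \emph{regular} if the paths from $z^-$ and $z^+$ to $\Gamma'$ lie in the interior of the region, are disjoint, and meet $\Gamma'$ in this order. In this case Lemma~\ref{maxwell} shows that the length of $N$ in the region is at least
\begin{equation}\label{nominal}
f(\bar u)+f''(z^+-z^-).
\end{equation}
This number is at most $f(\bar u)+1-\kappa+4p$, and its two values add up to $\ell(B)+f''(c'-c)$.

Suppose that the jog is not regular. If one of the two paths reaches the boundary of the region, then the length is at least $f(\bar u)+R-2$. If the two paths meet, it is at least $f(\bar u)+\|z^+-z^-\|$. If they reach $\Gamma'$ in the wrong order, apply $f,-f'',f$ to the three parts of $\Gamma'$, and $-f',f'$ to the paths leading to $z^+,z^-$. This gives the bound $f(\bar u)-f'(z^+-z^-)$. Since $-f'(z^+-z^-)\ge1-p$, each of the three bounds exceeds (\ref{nominal}) by at least $\kappa/2$.

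Thus $s_B\ge0$. If $s_B<\omega/10$, then both jogs are regular and we obtain a copy $B'$ of $B$. By Lemma~\ref{maxwell}, $s_B$ is then the waste of $B'$ plus the length of the rest of $N\cap Q_B$.

\textit{Claim:} If $\omega$ is small enough, then only the last tooth of $B'$ comes within distance $\omega$ of $c$.

Otherwise, take a limit of counterexamples with $\omega\to0$. Their lengths are bounded, so we obtain a copy of $B$ without waste, whose teeth have the original tips, in which some edge other than the last tooth passes through $c$. This edge is not a tooth of the first jog, nor does it come before the second bend, as these parts lie in the first region. By (\ref{order}) all edges have their original directions. Hence every branch vertex has moved by a multiple of $u''$. As neither $u$ nor $u'$ is parallel to $u''$, these multiples are equal. The last tooth is therefore still longer by $p$ than the second, so it has length $\psi\ge p$. Relative to $c$, the points of the edges in question have the forms
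\[
-\psi u''+tu,\qquad-\psi u''+tu',\qquad u'-(\psi+t)u'',\qquad u'-\psi u''-tu
\]
with $t\ge0$. The first three are non-zero because the frame vectors are non-parallel, and $f'$ is positive on the last. This proves the claim.

Suppose that $s_B<\omega/10$ and $\|c'-c\|\le\omega/10$. After it first comes within $\omega$ of $c$, the last tooth has length at most $11\omega/10$ plus its waste. By the claim, the bud is not crowded. So $s_B<\omega/10$ implies $\Lambda_B=0$. It also implies $\Phi_B\le s_B$, since $B'$ is too short to contain a remote point. If instead $s_B\ge\omega/10$, then $\Phi_B+\Lambda_B\le s_B+\ell_0\le(1+10\ell_0/\omega)s_B$. We may thus take $\beta:=(1+10\ell_0/\omega)^{-1}$.
\end{proof}

Put $W_0:=(4\ell_0+2)/\beta$ and $W:=W_0+\ell_0+3$. The \emph{box} $Q$ of a sequence of consecutive blocks of one type is the closure of the union of their regions. We count its last face as part of the last region. Its \emph{side} consists of its points at distance $W$ from the axis. Write
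\[
s_Q:=\sum_B(s_B-\beta\Lambda_B),\qquad\Phi_Q:=\sum_B\Phi_B .
\]

\begin{lemma}\label{box}
Let $N$ be a tree that contains a point outside $Q$ and, as above, the tips of the teeth of all blocks of $Q$. Then $s_Q\ge-2\ell_0$. If $\Phi_Q\ge W_0$, then $s_Q\ge1$. If a path in $N$ crosses $Q$, then $s_Q\ge0$.
\end{lemma}

\begin{proof}
The last assertion is immediate from Lemma~\ref{block}. Suppose that $w$ components of $N\cap Q$ contain both a tip and a point of the side. Then $\Phi_Q\ge wW_0$. Choose a tip in each block whose region is not crossed. A component contains at most two of these tips. If the component of a chosen tip misses the side, then it reaches an end face, and so its block is the first or last one that is not crossed. There are therefore at most $2w+2$ such blocks, and each satisfies $s_B-\beta\Lambda_B\ge\Phi_B-\ell_0$. Hence
\[
s_Q\ge\beta\Phi_Q-(2w+2)\ell_0\ge\beta\Phi_Q/2-2\ell_0 .\qedhere
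\]
\end{proof}

Put $D:=(3W+2)/\kappa$. A \emph{leg} $(u;n)$ consists of a segment $Du$, then $n$ blocks of type $u$, and then another segment $Du$. Let $K$ and $M$ be positive integers, with $M$ sufficiently large in terms of $K$. The \emph{template} $P$ starts at its root $0$ with the leg $(u_3;KM)$ and continues with $K$ repetitions of
\[
(-u_2;M),\ (u_1;KM),\ (-u_2;M),\ (u_3;M),\ (-u_1;KM),\ (u_3;M).
\]
At each \emph{corner} between two legs we add a tooth of length $1$, in the direction that makes $P$ a framed tree. Let $L:=\ell(P)$, and let $Q_1,\dots,Q_b$ be the boxes of the legs. Denote the buds of the blocks of type $u_1$ by $c_1,\dots,c_m$. Thus $m=K^2M$, and their teeth have direction $u_3$. All other tips of $P$ are called \emph{pins}.

The signs of the numbers $f_j(\bar u_i)$ show that $\bar u_1,\bar u_2,\bar u_3$ are pairwise non-parallel and have a vanishing positive combination. So some functional vanishes on $\bar u_1$ and is positive on $-\bar u_2$ and $\bar u_3$. It follows that, as $M\to\infty$, the tree $P/M$ converges to a simple polygonal arc. In particular:
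\begin{enumerate}
\item[(P1)] Non-consecutive boxes have distance $\Omega(M)$. Points of consecutive boxes at distance $O(1)$ lie within $O(1)$ of their common corner.
\item[(P2)] We have $f_3\ge D$ on $Q_1$, and $f_3=\Omega(M)$ on all later legs and boxes.
\item[(P3)] $P$ lies within distance $CKM=Cm/K$ of $0$, where $C$ is independent of $K$ and $M$.
\end{enumerate}
Here and in the next proof, $O(\cdot)$ and $\Omega(\cdot)$ refer to $M\to\infty$.

\begin{lemma}\label{stable}
Let $N$ be a tree that contains all pins, a point $r$ with $f_3(r)\le0$, and points $c'_j$ with $\|c'_j-c_j\|\le\omega$. Put
\[
s(N):=\ell(N)-L+f_3(r)-\sum_{j=1}^mf_3(c'_j-c_j).
\]
Then $s(N)\ge\beta\sum_B\Lambda_B$. If $s(N)<\beta\omega/10$, then the subtree spanned by these points is a copy of $P$ with root $r$.
\end{lemma}

\begin{proof}
Let $N_{\rm out}$ be the part of $N$ outside the boxes. Then
\begin{equation}\label{split}
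s(N)-\beta\sum_B\Lambda_B=s_{\rm out}+\sum_{i=1}^bs_{Q_i},
\end{equation}
where $s_{\rm out}:=\ell(N_{\rm out})+f_3(r)-2D-(b-1)(2D+1)$. We may assume that (\ref{split}) is less than $1$. By Lemma~\ref{box}, we then have $\ell(N_{\rm out})+f_3(r)\le O(1)$.

Let $\Gamma$ be the path in $N$ from $r$ to the pin at the end of the last leg. Let $\Gamma_0$ be its initial segment up to its first point in a box, or all of $\Gamma$ if there is no such point. On $\Gamma_0$ we have $f_3\le\ell(\Gamma_0)+f_3(r)\le O(1)$. By (P2), $\Gamma_0$ ends in $Q_1$, within $O(1)$ of its first face, and $\ell(\Gamma_0)+f_3(r)\ge D$. So the rest of $N_{\rm out}$ has length $O(1)$.

By (P1), for $1\le i<b$ the path $\Gamma$ first reaches $Q_{i+1}$ along a subpath $\Gamma_i$ that starts in $Q_i$, has its interior outside the boxes, and stays within $O(1)$ of the corner. The final segment $\Gamma_b$ of $\Gamma$ outside the boxes starts in $Q_b$ and has length at least $D$.

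\textit{Claim 1:} $s_{\rm out}\ge0$. If the path from the pin of the $i$th corner to $\Gamma_i$ meets a box for some $i$, then $s_{\rm out}\ge1$.

Translate the corner to the origin. Let $d_1,d_2,d_3$ be the directions from it towards $Q_i$, $Q_{i+1}$ and its pin, and let $g_1,g_2,g_3$ be their functionals. Then $g_1\ge D$ on $Q_i$ and $g_2\ge D$ on $Q_{i+1}$. Every point of $Q_i$ has the form $Dd_1+t\bar d_1+\zeta$ with $t\ge0$ and $\|\zeta\|\le3W$. So $g_2\le-\kappa D+3W=-2$ on $Q_i$. In particular the boxes are disjoint, and $\ell(\Gamma_i)\ge D+2$.

If the path from the pin to $\Gamma_i$ meets a box, then it has length at least $D$ before doing so, for a total of at least $2D+2$. Otherwise it forms a tripod with $\Gamma_i$. Applying $g_1,g_2,g_3$ to the three arms shows that the tripod has length at least $2D+1$. These pieces lie within $O(1)$ of their corners, so they are disjoint from one another and from $\Gamma_0$ and $\Gamma_b$. The claim follows.

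\textit{Claim 2:} If $\Phi_{Q_i}<W_0$, then $\Gamma$ crosses $Q_i$ between $\Gamma_{i-1}$ and $\Gamma_i$.

Consider the part of $\Gamma$ between $\Gamma_{i-1}$ and $\Gamma_i$ that follows its last visit to an earlier box. Along it, the functional $f$ of the $i$th leg increases by $\Omega(M)$. Its parts outside $Q_i$ contribute $O(1)$, and so do those of its maximal subpaths in $Q_i$ that are entirely remote. The other maximal subpaths in $Q_i$ cannot reach the side, because $\Phi_{Q_i}<W_0$. They therefore end on the end faces, and one of them leads from the first face to the last. This proves the claim.

By the two claims and Lemma~\ref{box}, all terms on the right of (\ref{split}) are non-negative. This gives the first assertion. As their sum is less than $1$, the path $\Gamma$ crosses every box and every corner has a tripod. If $s(N)<\beta\omega/10$, then every block has $s_B\le s(N)<\omega/10$. Apply Lemma~\ref{block} to crossings chosen in order along $\Gamma$. Each tooth obtained ends at an inner point of its subpath of $\Gamma$. Since $N$ is a tree, the teeth meet $\Gamma$ nowhere else and are disjoint. They appear in the same order as in $P$.
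\end{proof}

\section{Iterating the template}\label{iteration}

Let $\Theta$ be the identity if $X$ is a plane, and a quarter turn about $\RR u_3$ if $X=\EE^3$. Put $A_0:=\{0\}$, and let $A_n$ consist of the pins of $P$ together with the $m$ sets
\[
c_j+\tfrac1m\Theta A_{n-1}.
\]
The $m^n$ points of $A_n$ that descend from $A_0$ are called \emph{deep}. The template and its replicas show that
\begin{equation}\label{cheap}
\sd(A_n\cup\{0\})\le nL .
\end{equation}
Let $\delta\le\omega/20$ be a small constant, depending only on $X$, $\omega$ and $\beta$. By (P3) we can choose $K$ so that the sets $\frac1m A_n$ all lie in the open ball of radius $\delta$ about $0$. Fix $K$ and $M$. From now on, $C$ denotes constants that may depend on the template, but not on $n$.

An \emph{$n$-tree} is a tree $N$ that contains $A_n$ and has a \emph{root} $r$ with $\|r\|\le m$. Its \emph{excess} is
\[
x(N):=\ell(N)+f_3(r)-nL .
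\]
A deep terminal is \emph{reached} if its path from the root contains no other terminal of $A_n$. Let $\alpha(N)$ be the proportion of deep terminals that are not reached.

To measure sideways motion, choose non-zero functionals $h_1,h_2,h_3$ on $\Pi$ with $h_i(u_i)=0$ and $h_1+h_2+h_3=0$. In $\EE^3$, let them vanish on $\Pi^\perp$. Put $p_0:=p\min_{i\ne j}|h_i(u_j)|>0$ and $\eta:=\beta\omega/20$.

\begin{lemma}\label{step}
Let $n\ge1$ and let $N$ be an $n$-tree with root $r$. There are a number $y=y(N)\ge0$ and $(n-1)$-trees $N_1,\dots,N_m$ with roots $r_1,\dots,r_m$ such that the following hold, where
\[
H:=Cy^{1/q}+\frac1m\sum_j|h_3(\Theta r_j)| .
\]
\begin{enumerate}
\item[(a)] $x(N)\ge y+\frac1m\sum_jx(N_j)$.
\item[(b)] $|h_3(r)|\le H$ and $\dist(r,\Pi)\le Cy^{1/q}$.
\item[(c)] If $H<p_0$, then $\alpha(N)\le\frac1m\sum_j\alpha(N_j)$.
\item[(d)] If $r=0$ and $y<\eta$, then all paths from the root to deep terminals begin with the same edge.
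\end{enumerate}
\end{lemma}

\begin{proof}
If $f_3(r)>0$, extend $N$ by an edge from $r$ to the new root $r-f_3(r)u_3$. This changes none of the quantities in the statement. So we may assume that $f_3(r)\le0$ and $\|r\|\le2m$.

Let $\nu_j(\tau)$ count the points of $N$ at distance $\tau$ from $c_j$. If $\nu_j(\tau)=1$ for some $\tau\in[\delta,\omega]$, we call $j$ \emph{simple} and let $\tau_j$ be such a radius. Otherwise, let $\Lambda_j(\tau)$ be the length of $N$ at distances between $\tau$ and $\omega$ from $c_j$. By (\ref{coarea}), $\Lambda_j(2\delta)\ge2(\omega-2\delta)\ge3\omega/2$. We claim that for some $\tau_j\in[\delta,2\delta]$ the points at distance $\tau_j$ are finite in number and have a spanning tree of length at most $\beta\Lambda_j(\tau_j)/4$. If not, then
\[
-\Lambda_j'\ge\nu_j\ge c\,(\Lambda_j/\delta)^{3/2}
\]
almost everywhere on $[\delta,2\delta]$, where $c>0$ depends only on $X$ and $\beta$. Integration gives $\Lambda_j(2\delta)\le4\delta/c^2$, a contradiction for small $\delta$.

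Cut $N$ along the spheres of radius $\tau_j$ about $c_j$, and choose a point $c'_j$ of $N$ on each of them. Where $j$ is not simple, use edges of the spanning tree just found to reconnect the inside and the outside, without creating cycles. We obtain an outer tree $N_0$ and inner trees $N'_j$. Let $N_j:=m\Theta^{-1}(N'_j-c_j)$, rooted at $r_j:=m\Theta^{-1}(c'_j-c_j)$.

Lemma~\ref{stable} applies to $N_0$, and we put $y:=s(N_0)/2$. If $j$ is not simple, then $c_j$ is crowded in $N_0$. So the added edges have total length at most $\frac\beta2\sum_B\Lambda_B\le y$. This gives (a).

If $y\ge\eta$, then (b) and (c) hold for large $C$, since $r$ is bounded, and (d) is void. So let $y<\eta$. By Lemma~\ref{stable}, every $j$ is simple and $N_0\subseteq N$ contains a copy $P'$ of $P$. This gives (d). By Lemma~\ref{maxwell}, the waste of $P'$ is at most $2y$. As $P'$ has bounded length, (\ref{order}) shows that each of its paths has an end-to-end vector within $Cy^{1/q}$ of the line spanned by the corresponding edge of $P$. Following $P'$ from $r$ to a pin, we find that $\dist(r,\Pi)\le Cy^{1/q}$.

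Let $\xi_v$ be the displacement of the vertex $v$ of $P$, and put $h_e:=\pm h_i$ for an edge $e$ of direction $\pm u_i$. Then $|h_e(\xi_w-\xi_v)|\le Cy^{1/q}$ for every edge $e=vw$. At a branch vertex, the incoming $h_e$ is the sum of the outgoing ones. Pins are not displaced, and $c_j$ is displaced by $\Theta r_j/m$. Summing over $e$ and the edges beyond it, we obtain
\begin{equation}\label{offset}
|h_e(\xi_v)|\le H\qquad\text{for every edge $e$ and each of its ends $v$.}
\end{equation}
At the root, this completes (b).

If the tooth leading to a pin is trivial in $P'$, then its branch vertex has moved by at least $p$ in the direction of that tooth. Applying (\ref{offset}) to the incoming edge gives $H\ge p_0$. So if $H<p_0$, then no pin lies on a path from $r$ to any $c'_j$. Every deep terminal reached in some $N_j$ is then reached in $N$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
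For a $0$-tree put $y(N):=x(N)\ge\|r\|+f_3(r)\ge0$. Here $\alpha(N)=0$, and by (\ref{order}) both $|h_3(r)|$ and $\dist(r,\Pi)$ are at most $Cy^{1/q}$.

Now let $N$ be an $n$-tree and apply Lemma~\ref{step} recursively. For $0\le i\le n$, let $y_i$ be the average of $y$ over the $m^i$ trees obtained after $i$ steps. By (a),
\[
y_0+\dots+y_n\le x(N).
\]

Suppose first that $X$ is a plane, and put $z(N):=\max\{\alpha(N),|h_3(r)|/p_0\}$. Then
\[
z(N)\le Cy(N)^{1/q}+\frac1m\sum_jz(N_j).
\]
Indeed, the right-hand side is at least $H/p_0$, so this follows from (b), (c) and $\alpha(N)\le1$. By induction, concavity and H\"older's inequality,
\begin{equation}\label{flat}
\alpha(N)\le C\sum_{i=0}^ny_i^{1/q}\le C(n+1)^{1-1/q}\,x(N)^{1/q}.
\end{equation}

Suppose next that $X=\EE^3$. Then $h_3\circ\Theta$ vanishes on $\Pi$, so $|h_3(\Theta r_j)|\le Cy(N_j)^{1/2}$ by (b). Hence $H^2\le C\bigl(y(N)+\frac1m\sum_jy(N_j)\bigr)$. By (c) we have $\alpha(N)\le H^2/p_0^2+\frac1m\sum_j\alpha(N_j)$, and therefore
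\begin{equation}\label{twisted}
\alpha(N)\le C\sum_{i=0}^ny_i\le Cx(N).
\end{equation}

Given $k$, let $n$ be least with $m^n\ge2k$, and put $A:=A_n\cup\{0\}$. Take a hypergraph attaining $\sd^k(A)$ and glue shortest trees for its edges along $A$. A spanning tree $N$ of this network, rooted at $0$, is an $n$-tree with
\[
\sd^k(A)\ge\ell(N)=nL+x(N).
\]
If $y(N)\ge\eta$, then $x(N)\ge\eta$. Otherwise, by (d), all reached terminals lie in one edge of the hypergraph, and so $\alpha(N)\ge1/2$. By (\ref{flat}) and (\ref{twisted}) we have, in either case, $x(N)=\Omega(n^{1-q})$ in the plane and $x(N)=\Omega(1)$ in $\EE^3$. With (\ref{cheap}), the ratio $\sd^k(A)/\sd(A)$ is at least $1+\Omega(n^{-q})$ and $1+\Omega(n^{-1})$, respectively. Since $n=O(\log k)$, the theorem follows.
\end{proof}

The Euclidean plane has a frame of order two, so the proof of Theorem~\ref{plane} is complete. Theorem~\ref{space} follows from Theorem~\ref{lower}, Lemma~\ref{quotient} and (\ref{general}).

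\section{Towards a general theory}\label{theory}

To prove Theorem~\ref{norms}, it remains to find frames. This is where the rectilinear plane drops out.

\begin{lemma}\label{frames}
A normed plane whose unit ball is not a parallelogram has a frame of order two. If moreover the ball is a polygon, then it has a frame of order one.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit circle of the dual plane. By a \emph{triple} we mean three points $f_1,f_2,f_3\in\Sigma$ with sum zero. By continuity, every point of $\Sigma$ lies in a triple. Call a triple \emph{transversal} if no two of its points have parallel supporting lines.

Suppose that no triple is transversal. In each triple, some $f_i$ and $-f_j$ then span a segment of length $1$ in $\Sigma$, parallel to the third point. By Go\l\k{a}b's theorem, $\Sigma$ has length at most $8$ in its own norm~\cite{T}. So there are only finitely many possibilities for the third point, and every other point of $\Sigma$ is an end of a unit segment in $\Sigma$. Hence $\Sigma$ is a polygon whose sides all have length at least $2$. It is therefore a parallelogram, contrary to our assumption.

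Fix a transversal triple. The chord from $f_2$ to $-f_3$ does not lie in $\Sigma$. So it is the only unit chord parallel to $f_1$ on its side of the origin, and the triple varies continuously as $f_1$ moves along a short arc. The triples obtained are transversal. The differences between two of them are three short chords with sum zero whose directions are bounded away from one another, so these chords have comparable lengths. Thus $f_2$ and $f_3$ are bi-Lipschitz functions of $f_1$. A convex curve is twice differentiable almost everywhere, so we may choose the triple such that this holds at all three points.

Let $u_i$ be the derivative of the dual norm at $f_i$. These are pairwise non-parallel unit vectors with $f_i(u_i)=1$, and $\|f_i+g\|\le1+C\|g\|^2$ whenever $g(u_i)=0$. Given $\|x\|\le1$ and $\tau>0$, choose such a $g$ with $\|g\|=\tau$ and $g(x)=\tau\dist(x,\RR u_i)$. Then
\[
\|x\|-f_i(x)\ge\tau\dist(x,\RR u_i)-C\tau^2,
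\]
and optimizing $\tau$ gives (\ref{order}) with $q=2$. If $\Sigma$ is a polygon, the quadratic term is absent for small $\tau$, which gives $q=1$.
\end{proof}

\begin{lemma}\label{section}
Every normed space $X$ of dimension at least three has a two-dimensional quotient whose unit ball is not a parallelogram.
\end{lemma}

\begin{proof}
By duality, it suffices to show that the unit ball of a three-dimensional subspace of $X^*$ has a central section that is not a parallelogram. Suppose not. A convex body all of whose plane sections through an interior point are polygons is a polytope~\cite{K}. Take a vertex $v$ and a plane through $\pm v$ that contains no other vertex. This plane crosses exactly two edges. Tilt it slightly about the origin, so that it misses $v$. It now crosses $2+2a$ edges, where $a$ is the number of edges at $v$ on one side of the original plane. So $a=1$. Tilting the other way gives the same for the other side. Then $v$ has degree two, which is impossible.
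\end{proof}

\begin{proof}[Proof of Theorem~\ref{norms}]
By Lemmas~\ref{quotient} and~\ref{section}, it suffices to prove the lower bounds for planes whose unit ball is not a parallelogram; note that a quotient of a polyhedral space is polyhedral. For these planes they follow from Lemma~\ref{frames} and Theorem~\ref{lower}. The upper bound is (\ref{general}).
\end{proof}

Our proof of Theorem~\ref{space} uses a rotation, but its only purpose is to make consecutive generations flexible in different directions. We expect that every norm in three dimensions allows this.

\begin{conjecture}
Every normed space of dimension at least three satisfies $1-\rho_k=\Theta(1/\log k)$.
\end{conjecture}

Among the planes other than $\ell_1^2$, the Euclidean plane has the fastest possible order of convergence and the polygonal planes have the slowest.

\begin{question}
Which rates between $1/\log^2k$ and $1/\log k$ occur for normed planes? Does every smooth unit circle of positive curvature give the Euclidean rate?
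\end{question}

Finally, the constants in our proofs are far apart, and we have made no attempt to optimize them.

\begin{question}
Does $(1-\rho_k(\EE^2))\log^2k$ converge as $k\to\infty$, and if so, to what?
\end{question}

\end{document}
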